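\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
}

\newcommand{\Av}{\operatorname{Av}}

\title{Two Lower Bounds for Stanley--Wilf Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that for all large $k$, every pattern of length $k$ has Stanley--Wilf limit at least $0.076k^2$, and every sum or skew decomposable pattern of length $k$ has Stanley--Wilf limit at least $0.192k^2$. To our knowledge, the first of these bounds is the first improvement of Valtr's constant $e^{-3}=0.0497\ldots$ that applies to all patterns.
\end{abstract}

\maketitle

An \emph{occurrence} of a pattern $\pi$ in a permutation is a subsequence whose entries are in the same relative order as those of $\pi$. A permutation with no such subsequence \emph{avoids} $\pi$. A finite set of points in the plane, no two on a horizontal or vertical line, determines a permutation when read from left to right, so we use the same language for point sets.

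Let $\Av_n(\pi)$ be the set of permutations of length $n$ that avoid $\pi$. By results of Arratia~\cite{Arratia} and of Marcus and Tardos~\cite{MT}, the \emph{Stanley--Wilf limit} $L(\pi)=\lim_{n\to\infty}|\Av_n(\pi)|^{1/n}$ exists, is finite, and satisfies
\begin{equation} \label{eq:fekete}
|\Av_n(\pi)|\le L(\pi)^n \qquad\text{for all } n.
\end{equation}
We are interested in how hard to avoid a pattern of a given length can be, that is, in the least value of $L(\pi)$ over all patterns $\pi$ of length $k$. This value is known to have order $k^2$. We raise the constant in the lower bound, but we do not determine the optimal constant. All logarithms are natural.

Section~\ref{sec:all} gives the bound $0.076k^2$ for arbitrary patterns, and Section~\ref{sec:dec} gives the bound $0.192k^2$ for decomposable ones. Section~\ref{sec:open} describes the gap that remains.

\section{A Bound for All Patterns} \label{sec:all}

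\begin{theorem} \label{thm:all}
If $k$ is sufficiently large, then $L(\pi)\ge 0.076k^2$ for every pattern $\pi$ of length $k$.
\end{theorem}

The monotone pattern of length $k$ has limit $(k-1)^2$, by a theorem of Regev~\cite{Regev}. Most patterns are far easier to avoid: following work of Fox~\cite{Fox}, Geneson~\cite{Geneson} has shown that both the largest and the typical limit are $\exp(k^{1/2+o(1)})$. At the other extreme, Valtr proved that every pattern of length $k$ satisfies $L(\pi)\ge(e^{-3}-o(1))k^2$. His argument appears in Kaiser and Klazar~\cite{KK}; see also~\cite{CK}. A random permutation of length $N$ has $\binom Nk/k!$ occurrences of $\pi$ on average, so most permutations avoid $\pi$ when $N$ is a little smaller than $k^2/e^2$. Then \eqref{eq:fekete} gives $L(\pi)\ge(1-o(1))N/e$.

We improve both steps of this argument. First, we count only those occurrences in which no entry can be exchanged for one farther to the left. This replaces $e^{-2}=0.1353\ldots$ by
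\[
\kappa=\frac{(\log 4)^2}{10}=0.19218\ldots.
\]
The idea of discounting occurrences with movable entries was used by Chroman, Kwan, and Singhal~\cite{CKS} to pass the bound $k^2/e^2$ for superpatterns. Second, we replace the uniform random permutation by one that depends on $\pi$. We start with too many points and erase those that are well placed to play the first entry of $\pi$.

It is convenient to work with planar Poisson processes, which Rastegar~\cite{Rastegar} has recently used to bound Stanley--Wilf limits from above. We need the Mecke formula~\cite[Chapter 4]{LP}. It says that the expected number of ordered $m$-tuples of distinct points of the process that have some property is the integral, against the intensity, of the probability that a fixed tuple has the property once it is added to the process.

The first step rests on the function
\[
\lambda(s)=\left(\int_0^\infty\frac{ue^{-u}}{(s+u)^2}\,du\right)^{1/2},\qquad s>0.
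\]
Clearly $\lambda(s)$ is decreasing, $s\lambda(s)$ is increasing, and $\lambda(1)<1$.

\begin{lemma} \label{lem:lambda}
If $0\le v\le1$ and $s_1^vs_2^{1-v}\ge5/2$, then $\lambda(s_1)^v\lambda(s_2)^{1-v}\le1/4$.
\end{lemma}

\begin{proof}
Substituting $u=e^y$ gives
\[
\lambda(e^x)^2=\int_{-\infty}^{\infty}\frac{\exp(-e^y)}{(1+e^{x-y})^2}\,dy.
\]
The integrand is log-concave in $(x,y)$. By Pr\'ekopa's theorem~\cite{Prekopa}, integrating out one variable preserves log-concavity. Hence
\[
\lambda(s_1)^v\lambda(s_2)^{1-v}\le\lambda(s_1^vs_2^{1-v})\le\lambda(5/2).
\]
Integration by parts shows that $\lambda(s)^2=(1+s)e^sE_1(s)-1$, where $E_1(s)=\int_s^\infty e^{-u}u^{-1}\,du$ is the exponential integral. Since $e^{5/2}E_1(5/2)<0.30354$ (see \cite[Chapter 5]{AS}), we have $\lambda(5/2)^2<0.0624<1/16$.
\end{proof}

For $0\le v\le1$ and $A,B\ge0$, put
\[
G_v(A,B)=\left(\frac Av\right)^{v}\left(\frac B{1-v}\right)^{1-v},
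\]
where a factor with exponent $0$ is omitted. This function is homogeneous of degree one. By the weighted AM--GM inequality, it is at most $A+B$. The next lemma shows that it plays the role of area when we prescribe how an occurrence is divided by a horizontal line.

\begin{lemma} \label{lem:split}
Let $0<\alpha<\kappa$, let $\tau$ be a pattern of length $m$, let $j\in\{0,\dots,m\}$, and put $v=j/m$. Suppose that a horizontal line cuts an axis-parallel rectangle into a lower part of area $A$ and an upper part of area $B$, where
\[
A,B\le2\alpha m^2 \qquad\text{and}\qquad G_v(A,B)\le\alpha m^2.
\]
Then the probability that a Poisson process of intensity $1$ on the rectangle has an occurrence of $\tau$ with exactly $j$ points below the line is at most
\[
\delta_\alpha(m)=\frac{m^2}{\lambda(1)^2}\left(\frac{e^{\sqrt{10\alpha}}}{4}\right)^{m}.
\]
\end{lemma}

Observe that $\delta_\alpha(m)$ tends to $0$ exponentially fast, because $\sqrt{10\alpha}<\log4$.

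\begin{proof}
After an area-preserving rescaling, the rectangle has width $1$ and its parts have heights $A$ and $B$. We may assume that $A>0$ if $j>0$ and that $B>0$ if $j<m$, since otherwise the probability is $0$.

Consider an occurrence of the required kind. For each of its points $p$, let $w_p$ be the horizontal distance from $p$ to the previous point of the occurrence, or to the left side of the rectangle if $p$ is first. The horizontal lines through the $m$ points cut the lower part into $j+1$ strips and the upper part into $m-j+1$ strips. Let $H_p$ be the total height of the two strips adjacent to $p$. The \emph{box} of $p$ is the open rectangle of width $w_p$ and height $H_p$ that spans these two strips and has $p$ on its right side. The $m$ boxes are disjoint, since their projections to the horizontal axis are.

Exchanging $p$ for any point in its box produces another occurrence of the required kind. Therefore, if there is such an occurrence at all, then one with the least sum of horizontal coordinates has all of its boxes empty. By the Mecke formula, our probability is at most the integral of $\exp(-\sum_pw_pH_p)$ over all possible locations of an occurrence.

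In this integral the horizontal and vertical coordinates vary independently, and the horizontal ones are described by numbers $w_p\ge0$ with $\sum_pw_p\le1$. Let $a>0$. Multiply the integrand by $\exp(a-a\sum_pw_p)\ge1$ and integrate each $w_p$ over $(0,\infty)$. This bounds the probability by
\begin{equation} \label{eq:product}
e^a\,I(j,A)\,I(m-j,B),
\end{equation}
where $I(0,A)=1$ and, for $j\ge1$,
\[
I(j,A)=\int\prod_{i=1}^{j}\frac1{a+h_{i-1}+h_i}\;dh_0\cdots dh_{j-1}.
\]
Here the strip heights $h_0,\dots,h_j$ are nonnegative and sum to $A$. In particular, the bound no longer depends on $\tau$.

Let $j\ge1$ and $s>0$. Bound the last factor of the product by $1/a$, multiply the integrand by $\exp\bigl(\frac sa(A-h_0-\dots-h_{j-1})\bigr)\ge1$, and substitute $u_i=sh_i/a$. Letting each $u_i$ range over $(0,\infty)$, we obtain
\[
I(j,A)\le\frac{e^{sA/a}}{s}\int\prod_{i=0}^{j-1}e^{-u_i}\prod_{i=1}^{j-1}\frac1{s+u_{i-1}+u_i}\;du_0\cdots du_{j-1}
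=\frac{e^{sA/a}}{s}\,\langle\phi,K^{j-1}\phi\rangle.
\]
Here $\phi(u)=e^{-u/2}$ is a unit vector in $L^2(0,\infty)$, and $K$ is the integral operator with kernel $e^{-(u+u')/2}/(s+u+u')$. The Hilbert--Schmidt norm of $K$ is exactly $\lambda(s)$, so
\begin{equation} \label{eq:chain}
I(j,A)\le\frac{e^{sA/a}\,\lambda(s)^j}{s\lambda(s)}.
\end{equation}

Now take $a=m\sqrt{5\alpha/2}$. Apply \eqref{eq:chain} with $s_1=a^2v/A$ to the lower part and with $s_2=a^2(1-v)/B$ to the upper part, omitting a part that receives no points. The exponential factors in \eqref{eq:product} and \eqref{eq:chain} multiply to $e^{2a}=e^{m\sqrt{10\alpha}}$. Since $s_1^vs_2^{1-v}=a^2/G_v(A,B)\ge5/2$, Lemma~\ref{lem:lambda} gives $\lambda(s_1)^j\lambda(s_2)^{m-j}\le4^{-m}$. Lastly, each $s_i$ that we use is at least $1/m$, so $s_i\lambda(s_i)\ge\lambda(1/m)/m\ge\lambda(1)/m$. Combining these estimates gives $\delta_\alpha(m)$.
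\end{proof}

For the second step, we must count the permutations produced by a process that is not uniform.

\begin{definition} \label{def:entropy}
Let $f$ be a bounded nonnegative function on the plane with bounded support and total mass $S>0$. Write $f_1(x)=\int f(x,y)\,dy$ and $f_2(y)=\int f(x,y)\,dx$. The \emph{entropy} of $f$ is
\[
E(f)=\frac1S\iint f\log\frac{f_1f_2}{f}
=\frac1S\left(\int f_1\log f_1+\int f_2\log f_2-\iint f\log f\right),
\]
where $0\log0=0$. We call $f$ a \emph{$g$-step function} if it is constant on the cells of a grid with at most $g$ rows and $g$ columns, it vanishes outside that grid, $S$ lies in $[1/g,g]$, and $f_1f_2/f$ lies in $[1/g,g]$ wherever $f>0$.
\end{definition}

Up to normalization, $E(f)$ is the usual entropy of a permuton; see~\cite{KKRW}. We need a version of the counting principle behind it that is uniform in $f$ and $\pi$, so we include a proof.

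\begin{lemma} \label{lem:count}
For all $g\ge1$ and $\varepsilon>0$, there is an $N_0$ with the following property. Let $N\ge N_0$, let $f$ be a $g$-step function, and let $\pi$ be any pattern. If a Poisson process of intensity $Nf$ avoids $\pi$ with probability at least $1/2$, then
\[
L(\pi)\ge Ne^{E(f)-1-\varepsilon}.
\]
\end{lemma}

\begin{proof}
Let the columns of the grid have widths $w_i$ and the rows have heights $h_j$. The \emph{record} of the process consists of its permutation, the numbers $c_i$ of points in the columns, and the numbers $r_j$ of points in the rows. A record determines the cell of every point $p$, and its probability is
\[
e^{-NS}\prod_pNf(p)\;\prod_i\frac{w_i^{c_i}}{c_i!}\;\prod_j\frac{h_j^{r_j}}{r_j!}.
\]
Rows and columns on which $f$ vanishes contain no points and may be ignored. The expected number of points in column $i$ is $\mu_i=Nw_if_1$, with $f_1$ evaluated on that column. Thus
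\[
\frac{w_i^{c_i}}{c_i!}=(Nf_1)^{-c_i}\,\frac{\mu_i^{c_i}}{c_i!}\le(Nf_1)^{-c_i}e^{\mu_i},
\]
and $\sum_i\mu_i=NS$. The rows behave in the same way. Writing $\psi=f_1f_2/f$, we find that a record with $n$ points has probability at most
\begin{equation} \label{eq:record}
e^{NS}N^{-n}\prod_p\psi(p)^{-1}.
\end{equation}

Put $z=e^{E(f)-1-\varepsilon}$, and suppose that $L(\pi)<Nz$. The random variable $X=\sum_p\log(\psi(p)/z)$ has mean $(1+\varepsilon)NS$ and variance $O(N)$, with a constant depending only on $g$ and $\varepsilon$. By Chebyshev's inequality, once $N$ is large, with probability at least $3/4$ we have both $X\ge(1+\varepsilon/2)NS$ and $n\le2gN$. So the records that satisfy these two inequalities and avoid $\pi$ have total probability at least $1/4$.

By \eqref{eq:record}, each of them has probability at most $(Nz)^{-n}e^{-\varepsilon NS/2}$. By \eqref{eq:fekete}, at most $(n+1)^{2g}(Nz)^n$ of them have $n$ points. Hence
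\[
\frac14\le(2gN+1)^{2g+1}e^{-\varepsilon N/(2g)},
\]
which is false for large $N$.
\end{proof}

The points that we erase depend on the first entry of $\pi$. Our last lemma shows that the most must be erased when this entry has the middle value.

\begin{lemma} \label{lem:diameter}
For $0\le v\le1$ and $t\ge1$, the set
\[
D_v(t)=\{y\in[0,1] : t\,G_v(y,1-y)>1\}
\]
has diameter at most $\sqrt{1-t^{-2}}$.
\end{lemma}

\begin{proof}
Let $y=\sin^2\theta$ and $y'=\sin^2\theta'$ belong to $D_v(t)$, where $\theta,\theta'\in[0,\pi/2]$. The weighted AM--GM inequality gives
\[
\cos(\theta-\theta')=\sqrt{yy'}+\sqrt{(1-y)(1-y')}\ge\sqrt{G_v(y,1-y)\,G_v(y',1-y')}>\frac1t.
\]
Therefore $|y-y'|=|\sin(\theta-\theta')\sin(\theta+\theta')|\le\sqrt{1-t^{-2}}$.
\end{proof}

We are ready to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix $0<\alpha<\kappa$ and a positive integer $r$. Let $\tau$ be the pattern of length $m=k-1$ left by deleting the first entry of $\pi$, and put
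\[
v=\frac{\pi(1)-1}{m},\qquad N=\alpha m^2,\qquad T=\cosh1<2,\qquad \ell(t)=1-\sqrt{1-t^{-2}}.
\]
Let $1=t_0<t_1<\dots<t_r=T$ be equally spaced. The sets $D_v(t)$ increase with $t$. By Lemma~\ref{lem:diameter}, we can therefore choose intervals $[0,1]\supseteq F_r\supseteq\dots\supseteq F_1$, in this order, so that $F_i$ contains $D_v(t_i)$ and has length exactly $1-\ell(t_i)$. Let $f$ be the indicator function of the region
\[
\Omega=\bigl([-1,0]\times[0,1]\bigr)\cup\bigcup_{i=1}^r\bigl([-t_i,-t_{i-1})\times([0,1]\setminus F_i)\bigr).
\]
Every point $(-t,y)$ of $\Omega$ satisfies $t\,G_v(y,1-y)\le1$. This follows from $G_v(y,1-y)\le1$ when $t\le1$, and from the choice of the $F_i$ otherwise.

Take a Poisson process of intensity $N$ on $[-T,0]\times[0,1]$. Its restriction to $\Omega$ has intensity $Nf$. Suppose that an occurrence of $\pi$ begins at a point $(-t,y)\in\Omega$. Its other points form an occurrence of $\tau$ in $[-t,0]\times[0,1]$ with exactly $vm$ points below height $y$. After rescaling to intensity $1$, the two parts of this rectangle have areas $A=Nty$ and $B=Nt(1-y)$. Both are at most $2N$, and $G_v(A,B)\le N$. By Lemma~\ref{lem:split} and the Mecke formula, the expected number of points of the process in $\Omega$ that begin an occurrence of $\pi$ is at most $2N\delta_\alpha(m)$. This bound does not depend on $\pi$ and tends to $0$. Thus for large $k$, the restriction to $\Omega$ avoids $\pi$ with probability at least $1/2$.

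It remains to compute the entropy. Write $\ell_r(t)=\ell(t_i)$ for $t_{i-1}<t\le t_i$. Then $f_1(-t)$ equals $1$ for $0\le t\le1$ and $\ell_r(t)$ for $1<t\le T$. On $[0,1]$ we have $1\le f_2\le T$, and the set where $f_2\ge t$ has measure $\ell_r(t)$ for $1<t\le T$. In particular, $f$ is a $g$-step function for some $g$ depending only on $r$. Moreover,
\[
S=1+\int_1^T\ell_r\,dt,\qquad
\int f_1\log f_1=\int_1^T\ell_r\log\ell_r\,dt,\qquad
\int f_2\log f_2=\int_1^T(1+\log t)\,\ell_r\,dt,
\]
and $f\log f=0$. So $E(f)$ also depends only on $r$. When $t=\cosh\theta$, we have $t\ell(t)=e^{-\theta}$ and $\ell(t)\,dt=e^{-\theta}\tanh\theta\,d\theta$. Hence, as $r\to\infty$, the entropy tends to
\[
\frac{\int_1^T\ell(t)\bigl(1+\log(t\ell(t))\bigr)\,dt}{1+\int_1^T\ell(t)\,dt}
=\frac{\int_0^1(1-\theta)e^{-\theta}\tanh\theta\,d\theta}{1+\int_0^1e^{-\theta}\tanh\theta\,d\theta}
\ge\frac{5-40/(3e)}{2-2/e}>0.075.
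\]
Here we used $\tanh\theta\ge\theta-\theta^3/3$ in the numerator and $\tanh\theta\le\theta$ in the denominator.

Choose $r$ so that $E(f)\ge0.075$. For any $\varepsilon>0$ and all large $k$, Lemma~\ref{lem:count} gives
\[
L(\pi)\ge\alpha e^{-0.925-\varepsilon}(k-1)^2.
\]
Since $\kappa e^{-0.925}>0.0762$, the theorem follows on taking $\alpha$ close to $\kappa$ and $\varepsilon$ small.
\end{proof}

\section{A Bound for Decomposable Patterns} \label{sec:dec}

The \emph{direct sum} $\sigma\oplus\tau$ consists of a copy of $\sigma$ with a copy of $\tau$ above it and to its right. In the \emph{skew sum} $\sigma\ominus\tau$, the copy of $\tau$ lies below and to the right instead. We call a pattern \emph{decomposable} if it has one of these two forms with $\sigma$ and $\tau$ nonempty. For example, all separable patterns of length at least two are decomposable. For such patterns we can remove the factor $1/e$ in Valtr's second step altogether.

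\begin{theorem} \label{thm:dec}
Every decomposable pattern $\pi$ of length $k$ satisfies $L(\pi)\ge(\kappa-o(1))k^2$, uniformly in $\pi$. In particular, $L(\pi)\ge0.192k^2$ if $k$ is sufficiently large.
\end{theorem}

We use a long band whose intensity decays exponentially on both sides of a line. Each half of the band is a continuous analogue of a container of bounded size in the machines of Albert, Homberger, Pantone, Shar, and Vatter~\cite{AHPSV}. The square roots of the growth rates of the two halves add, as they do for the staircases of Albert, Pantone, and Vatter~\cite{APV}.

\begin{proof}
Reversing a pattern does not change its limit, so we may assume that $\pi=\sigma\oplus\tau$. Fix $0<\alpha<\kappa$, $\varepsilon>0$, and an integer $q\ge3$. Let $a$ and $b$ be obtained by rounding $|\sigma|/k$ and $|\tau|/k$ down to multiples of $1/q$. Then $a+b\ge1-2/q$, and only finitely many pairs $(a,b)$ can arise. Define
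\[
F(x,y)=
\begin{cases}
e^{(x+y)/a} & \text{if } x+y<0 \text{ and } a>0,\\
e^{-(x+y)/b} & \text{if } x+y>0 \text{ and } b>0,\\
0 & \text{otherwise.}
\end{cases}
\]

Along every horizontal or vertical line, both $F$ and $-F\log F$ have integral $a+b$. Restrict $F$ to the square $[-R,R]^2$. Since $F$ decays exponentially away from the line $x+y=0$, the restriction has mass $2R(a+b)+O(1)$, and the integral of $-F\log F$ over the square is also $2R(a+b)+O(1)$. Each of the two marginal terms in Definition~\ref{def:entropy} is $2R(a+b)\log(a+b)+O(1)$. Thus the entropy of the restriction tends to $2\log(a+b)+1$ as $R\to\infty$.

Fix a large $R$, lay a fine grid on the square, and replace $F$ on each cell by its infimum. As the mesh tends to $0$, these functions converge to the restriction almost everywhere, and their entropies converge by bounded convergence. We obtain a step function $f\le F$, supported on the square, with
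\begin{equation} \label{eq:band}
E(f)\ge2\log(a+b)+1-\varepsilon.
\end{equation}
We choose one such $f$ for each pair $(a,b)$. There are finitely many of them, so they are all $g$-step functions for a single $g$ that does not depend on $k$.

Let $N=\alpha k^2$. We claim that a Poisson process of intensity $Nf$ avoids $\pi$ with probability $1-o(1)$. If it contains $\pi$, then some point $(x_0,y_0)$ of the square has an occurrence of $\sigma$ strictly below it and to its left, and an occurrence of $\tau$ strictly above it and to its right.

Suppose first that $x_0+y_0\le0$. The occurrence of $\sigma$ then lies in the half-plane $x+y<0$, so $a>0$, and hence $a\ge1/q$ and $|\sigma|\ge k/q$. Fix $\eta>0$ so small that $\alpha'=\alpha e^{q\eta}<\kappa$. If $i=\lfloor x_0/\eta\rfloor$, then the occurrence lies in the quadrant
\[
Q_i=(-\infty,(i+1)\eta)\times(-\infty,-i\eta).
\]
The number of possible $i$ is bounded independently of $k$.

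The points of our process with $x+y<0$ can be coupled to be a subset of a Poisson process of intensity $Ne^{(x+y)/a}$ on the whole plane. The map
\[
(x,y)\mapsto\bigl(a\sqrt N\,e^{x/a},\ a\sqrt N\,e^{y/a}\bigr)
\]
preserves patterns. It carries the latter process on $Q_i$ to a process of intensity $1$ on a rectangle of area $Na^2e^{\eta/a}\le\alpha'|\sigma|^2$. By Lemma~\ref{lem:split} with $j=0$ and $A=0$, this process contains $\sigma$ with probability at most $\delta_{\alpha'}(|\sigma|)=o(1)$. Summing over $i$ disposes of this case.

The case $x_0+y_0>0$ is the same after a half-turn of the plane, with $\tau$ and $b$ in place of $\sigma$ and $a$. This proves the claim.

By Lemma~\ref{lem:count} and \eqref{eq:band}, for all large $k$ we have
\[
L(\pi)\ge N(a+b)^2e^{-2\varepsilon}\ge\alpha(1-2/q)^2e^{-2\varepsilon}k^2.
\]
Since $\alpha$, $q$, and $\varepsilon$ were arbitrary, the theorem follows.
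\end{proof}

\section{Some Open Questions} \label{sec:open}

Let $L_{\min}(k)$ be the least Stanley--Wilf limit of a pattern of length $k$. B\'ona proved that $L(1342)=8$ in~\cite{Bona97}, and that $\sqrt{L(\sigma\oplus1\oplus\tau)}=\sqrt{L(\sigma\oplus1)}+\sqrt{L(1\oplus\tau)}$ in~\cite{Bona07}; see also~\cite{APV}. Applying these results to the pattern $231\oplus12\cdots(k-6)\oplus231$ and using Theorem~\ref{thm:all}, we have for large $k$ that
\[
0.076k^2\le L_{\min}(k)\le\bigl(k-7+4\sqrt2\bigr)^2.
\]
We have no reason to think that the constant on the left is optimal, since our construction looks at only one entry of the pattern. On the right, we know of no family of patterns that improves on the monotone pattern by a constant factor.

\begin{question}
Does $L_{\min}(k)/k^2$ converge? Is its limit inferior smaller than $1$?
\end{question}

It is also natural to ask whether decomposability is needed in Theorem~\ref{thm:dec}.

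\begin{question}
Suppose that at least half of the permutations of length $N$ avoid $\pi$. Must $L(\pi)\ge(1-o(1))N$ as $N\to\infty$?
\end{question}

By Lemma~\ref{lem:split}, a positive answer would extend the bound $(\kappa-o(1))k^2$ to all patterns.

\end{document}
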